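\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\mA}{\mathcal{A}}
\newcommand{\mX}{\mathcal{X}}
\newcommand{\spr}{\operatorname{spr}}
\newcommand{\op}[1]{\mathsf{#1}}

\begin{document}

\title{Computing the Entropy of Nondeterministic Timed Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The entropy of a timed language is the exponential growth rate of the volume of its words with $n$ events. It is known to be computable for deterministic timed automata. We prove that it is computable for nondeterministic timed automata as well, with any number of clocks and with no assumption of progress or connectedness. Timed words are split into blocks, and between blocks only a finite amount of information has to be passed on. It follows that the generating function of the volumes is meromorphic in the whole complex plane, and that the growth rate is the limit of a computable sequence of algebraic numbers, with an explicit and exponentially small error. Approximation cannot be improved to exact comparison. Already for deterministic automata with thirteen clocks, it is undecidable whether the entropy exceeds one, whether two automata have the same entropy, and whether they have the same volumes.

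\medskip\noindent
\textbf{Key words:} timed automata, nondeterminism, volume, entropy, generating functions, undecidability.
\end{abstract}

\section{Introduction}

Timed automata~\cite{AD94} describe sequences of events separated by real-valued delays. Their languages are usually uncountable, so their size cannot be measured by counting. Asarin and Degorre~\cite{AD09a,AD09b} proposed to use volumes instead. The accepted words with $n$ events form a finite union of polyhedra of total volume $V_n$, and the \emph{entropy} of the language is $\limsup_n\frac1n\log_2V_n$. It measures the information carried per event, and it allows languages to be compared quantitatively~\cite{ABD15}.

For finite automata the corresponding theory is classical~\cite{CM58}. One determinizes the automaton and counts paths by taking powers of its adjacency matrix. The generating function is therefore rational, the number of words of length $n$ is a sum of exponentials with polynomial coefficients, and the growth rate is an algebraic number that can be computed exactly. For \emph{deterministic} timed automata the matrix is replaced by an integral operator, and the entropy is still a computable real number~\cite{BA11,ABD15}.

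This paper is concerned with two questions that, to our knowledge, have remained open. \emph{Is the entropy of an arbitrary timed automaton computable? And can the entropy be compared exactly with a threshold, at least for deterministic automata?}

\begin{exa}
A sensor emits readings $a$. A logger may discard readings, but those that it stores must be between 2 and 3 time units apart. The emission patterns that the logger can handle are described by an automaton with one location, one clock $x$ and two loops. The loop $(a,\ x<3,\ \emptyset)$ discards a reading, and the loop $(a,\ 2<x<3,\ \{x\})$ stores it. If several readings fall into the same window, the right choice depends on the future, and a word may have exponentially many runs. Giving the two loops different labels makes the automaton deterministic, but then each word is counted once for each of its runs. This yields only an upper bound on the entropy.
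\end{exa}

The first step of the classical argument is not available here. Timed automata cannot be determinized in general~\cite{AD94}, and it is undecidable whether a given one can~\cite{Fin06}. A subset construction has to store unboundedly many clock values. Each $V_n$ is a computable rational number, but this alone says nothing about the limit.

We answer the first question positively and the second negatively, in four steps.
\begin{enumerate}[(1)]
\item We lay a grid over the time axis and split every timed word into \emph{blocks}, such that the grid alone decides all comparisons between dates in different blocks. At block boundaries the subset construction is finite. This gives an exact renewal equation for the volumes.
\item We show that long blocks have very small volume when the grid is fine. As a consequence, $\sum_nV_nz^n$ is meromorphic on $\mathbb C$ for every timed automaton, and $V_n$ has a complete expansion into exponentials (Theorem~\ref{thm:mero}).
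\item We show that blocks of length at most $K$ determine the growth rate up to an explicit error that decreases exponentially in $K$ (Theorem~\ref{thm:approx}). Hence the entropy is computable. For a fixed automaton, the space needed is polynomial in the number of requested bits.
\item We simulate two-counter machines by exact cancellations between volumes. This shows that it is undecidable whether a deterministic timed automaton has entropy greater than one (Theorem~\ref{thm:undec}).
\end{enumerate}

\subsection*{Related work}
The closest work is that of Asarin, Basset and Degorre on deterministic automata. They characterize the entropy through the spectral radius of an integral operator, and compute it symbolically for so-called $1\frac12$-clock automata and numerically in general~\cite{AD09a,AD09b,ABD15}. Basset and Asarin~\cite{BA11} characterize the automata with entropy $-\infty$ and prove computability of the entropy by discretization. Exponentially convergent algorithms are obtained in~\cite{ABD13} from a spectral gap, under structural assumptions on the deterministic automaton. Volume generating functions were introduced in~\cite{ABDP12}, where closed forms are found for subclasses, for example for automata that regenerate. Our construction produces regeneration points for every automaton. These points belong to the word and not to a run, which is why nondeterminism can be handled. The classification of timed automata by bandwidth~\cite{ADDJ23} does cover the nondeterministic case, but it is qualitative and concerns information per time unit.

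We use several known techniques: the region construction~\cite{AD94}, the subset construction, and matrix renewal equations. The decomposition into blocks is in the spirit of the cluster method of Goulden and Jackson~\cite{GJ79}. Computing volumes by counting orderings, and expansions of the kind given in Theorem~\ref{thm:mero}, are familiar from the study of consecutive patterns in permutations~\cite{EKP11}. Counter values are encoded with Rodrigues' formula for the ultraspherical polynomials~\cite{Sze75}.

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} fixes the model and the notation. Section~\ref{sec:blocks} develops the block decomposition and derives the meromorphic continuation. Section~\ref{sec:approx} turns the decomposition into an algorithm. Section~\ref{sec:undec} contains the undecidability results, and Section~\ref{sec:concl} lists some remaining problems.

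\section{Preliminaries}\label{sec:prelim}

\subsection{Timed automata}
A \emph{guard} over a finite set $\mX$ of clocks is a conjunction of constraints $x\bowtie h$, where $x\in\mX$, $h\in\mathbb N$ and ${\bowtie}\in\{<,\le,>,\ge\}$.

\begin{defi}[Timed automaton]
A \emph{timed automaton} is a tuple $\mA=(\Sigma,\mX,Q,q_0,Q_F,E)$. Here $\Sigma$ is a finite alphabet, $Q$ is a finite set of locations, $q_0\in Q$ is the initial location and $Q_F\subseteq Q$ is the set of accepting locations. The finite set $E$ consists of \emph{edges} $(q,a,g,Z,q')$ with source $q$, letter $a\in\Sigma$, guard $g$, reset set $Z\subseteq\mX$ and target $q'$. The automaton is \emph{deterministic} if distinct edges with the same source and letter have disjoint guards.
\end{defi}

A \emph{timed word} is a sequence $(a_1,t_1)\cdots(a_n,t_n)$ of \emph{events}, each consisting of a letter and a delay. The \emph{date} of event $j$ is $\tau_j=t_1+\dots+t_j$, and $\tau_0=0$. A \emph{configuration} is a pair $(q,\eta)$ with $q\in Q$ and $\eta:\mX\to\mathbb R_{\ge0}$. On reading $(a,t)$, the automaton adds $t$ to all clocks, takes an $a$-labelled edge from its current location whose guard holds, and sets the clocks in the reset set to zero. A word is \emph{accepted} if some run from $(q_0,\vec0)$ reads it and ends in $Q_F$. There are no silent transitions.

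\subsection{Volume and entropy}
Volumes are finite only if delays are bounded. We therefore assume that $\mA$ comes with an integer $M\ge1$ that is at least as large as every constant in its guards, and we consider only words with all delays in $(0,M)$. If every guard bounds some clock from above, as is the case for the automata of~\cite{ABD15}, this discards only a null set. The \emph{volume} of a set of words of length $n$ is the Lebesgue measure of its delay vectors, summed over all letter sequences. The empty word has volume~$1$.

\begin{defi}[Entropy]
Let $V_n$ be the volume of the set of accepted words of length $n$. The \emph{generating function}, the \emph{growth rate} and the \emph{entropy} of $\mA$ are
\[
V(z)=\sum_{n\ge0}V_nz^n,\qquad \rho=\limsup_{n\to\infty}V_n^{1/n},\qquad H=\log_2\rho\in[-\infty,\infty).
\]
\end{defi}
Clearly $\rho\le M|\Sigma|$.

\subsection{Nonnegative matrices}
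For a square matrix $P$, we write $\|P\|$ for the largest absolute row sum and $\spr(P)\le\|P\|$ for the spectral radius, which depends continuously on $P$. If $P$ is nonnegative, then $\spr(P)$ is an eigenvalue of $P$, it is monotone in the entries, and $\sum_rP^r$ converges if and only if $\spr(P)<1$; see~\cite{HJ13}. Inequalities between matrices are meant entrywise.

\section{The Block Decomposition of a Timed Language}\label{sec:blocks}

In this section we derive a renewal equation with finitely many states for the volumes of $\mA$. Fix an integer $m\ge1$, the number of grid cells per time unit, and put
\[
N=mM,\qquad \Theta=\{0,m,2m,\dots,N\}.
\]

\subsection{Digitized words}

\begin{defi}[Digitized word]
A \emph{digitized word} is a sequence
\[
w=(a_1,d_1,u_1)\cdots(a_k,d_k,u_k)
\]
with $a_j\in\Sigma$, $d_j\in\{0,\dots,N\}$ and $u_j\in[0,1)$. Event $j$ has \emph{cell} $c_j=d_1+\dots+d_j$, \emph{offset} $u_j$ and date $\tau_j=(c_j+u_j)/m$. The word is \emph{valid} if $\tau_j-\tau_{j-1}\in(0,M)$ for all $j$, where $\tau_0=0$.
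\end{defi}

Valid digitized words correspond bijectively to timed words with delays in $(0,M)$, and we identify the two. In these coordinates, volume is $m^{-k}$ times Lebesgue measure in the offsets, summed over all $a_j$ and $d_j$. Digitized words are concatenated as strings. For fixed lengths, the map $(w,w')\mapsto ww'$ is thus injective and preserves volume.

\begin{defi}[Cuts and blocks]
Two events $1\le i<j\le k$ of a digitized word are \emph{tied} if $c_j-c_i\in\Theta$. A position $p\in\{1,\dots,k-1\}$ is a \emph{cut} if there is no tied pair with $i\le p<j$. A \emph{block} is a nonempty valid word without cuts.
\end{defi}

If $i$ and $j$ are not tied, then their cells decide how $\tau_j-\tau_i$ compares with each of $0,1,\dots,M$. Note that the definition does not refer to any run of $\mA$.

\begin{exa}
Let $M=1$ and $m=4$, so that $\Theta=\{0,4\}$. The dates $0.3$, $0.85$, $1.4$, $1.7$, $2.1$ have cells $1,3,5,6,8$. Only events $1$ and $3$ are tied. The cuts are $3$ and $4$, and they split the word into blocks of lengths $3$, $1$ and $1$.
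\end{exa}

\subsection{Composition at a cut}

A \emph{coarse configuration} is a pair $s=(q,\kappa)$ with $q\in Q$ and $\kappa:\mX\to\{0,\dots,N+1\}$. It is \emph{accepting} if $q\in Q_F$. Let $s_0=(q_0,\vec0)$.

Let $w$ be a valid word of length $k$, and consider a run on $w$ from the configuration $(q,\kappa/m)$. The \emph{age} of clock $x$ at the end of the run is $c_k-c_i$ if $x$ was last reset at event $i$, and $\kappa(x)+c_k$ if it was never reset. The \emph{result} of the run is the coarse configuration $(q',\kappa')$, where $q'$ is the last location and $\kappa'(x)$ is the minimum of $N+1$ and the age of $x$. We write $s\cdot w$ for the set of results of all such runs. In particular, $\mA$ accepts $w$ if and only if $s_0\cdot w$ contains an accepting element.

\begin{lem}\label{lem:comp}
Let $w$ and $w'$ be nonempty digitized words such that $k=|w|$ is a cut of $ww'$. Then $ww'$ is valid if and only if $w$ and $w'$ are valid. In that case, for every coarse configuration $s$,
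\[
s\cdot ww'=\bigcup_{s'\in s\cdot w}s'\cdot w'.
\]
\end{lem}

\begin{proof}
We mark the data of $w'$ by primes. Events $k$ and $k+1$ are not tied, so $1\le d_1'\le N-1$. Hence the delay $(d_1'+u_1'-u_k)/m$ of event $k+1$ in $ww'$ and the first delay $(d_1'+u_1')/m$ of $w'$ both lie in $(0,M)$. All other delays of $ww'$ are delays of $w$ or of $w'$. This proves the first claim.

Fix a run on $w$ with result $s'$, and a sequence of edges for $w'$. We show that every constraint $x\bowtie h$ at event $j$ of $w'$ has the same truth value whether we continue the run on $w$ or start afresh from $s'$. This is clear if $x$ has been reset at an earlier event of $w'$. Otherwise, let $\gamma$ be the age of $x$ at the end of $w$. Let $u$ be the offset of its last reset in $w$, or $u=0$ if there is none. The two values of $x$ are
\[
\frac{\gamma+c_j'+u_j'-u}{m}\qquad\text{and}\qquad\frac{\min(\gamma,N+1)+c_j'+u_j'}{m}.
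\]
There are three cases.
\begin{enumerate}[(a)]
\item If $\gamma>N$, both values exceed $M\ge h$.
\item If $\gamma\le N$ and $x$ was not reset in $w$, the values are equal.
\item If $\gamma\le N$ and $x$ was reset in $w$, then $\gamma+c_j'\notin\Theta$, because $k$ is a cut. So this integer differs from $mh$ by at least $1$. Since $|u_j'-u|<1$ and $0\le u_j'<1$, both values lie strictly on the same side of $h$.
\end{enumerate}
Finally, the two runs have the same result, because capping an age at $N+1$ before adding $c'_{|w'|}$ does not change the capped sum.
\end{proof}

To recognize cuts from left to right, we remember which recent cells contain an event. Let $C\subseteq\{0,\dots,N\}$ and let $w$ have length $k$. We say that $w$ \emph{avoids} $C$ if $\gamma+c_j\notin\Theta$ for all $\gamma\in C$ and $1\le j\le k$, and we put
\[
C\cdot w=\big(\{\gamma+c_k\mid\gamma\in C\}\cup\{c_k-c_i\mid1\le i\le k\}\big)\cap\{0,\dots,N\}.
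\]

\begin{defi}[Macrostate]
A \emph{macrostate} is a pair $\sigma=(C,S)$, where $C\subseteq\{0,\dots,N\}$ and $S$ is a set of coarse configurations. It is \emph{accepting} if $S$ has an accepting element. The initial macrostate is $\sigma_0=(\emptyset,\{s_0\})$. A word $w$ is \emph{enabled} in $\sigma$ if it is valid and avoids $C$. In that case,
\[
\sigma\cdot w=\Big(C\cdot w,\ \bigcup_{s\in S}s\cdot w\Big).
\]
\end{defi}

There are finitely many macrostates. The definitions give $C\cdot ww'=(C\cdot w)\cdot w'$. They also show that $w$ avoids $C$ and $w'$ avoids $C\cdot w$ exactly when $ww'$ avoids $C$ and $|w|$ is a cut of $ww'$. Together with Lemma~\ref{lem:comp}, this yields the following.

\begin{cor}\label{cor:comp}
For nonempty words $w$ and $w'$, these statements are equivalent:
\begin{enumerate}[(1)]
\item $w$ is enabled in $\sigma$, and $w'$ is enabled in $\sigma\cdot w$;
\item $ww'$ is enabled in $\sigma$, and $|w|$ is a cut of $ww'$.
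\end{enumerate}
If they hold, then $\sigma\cdot ww'=(\sigma\cdot w)\cdot w'$.
\end{cor}

\subsection{The renewal equation}

\begin{defi}[Block matrices]
For $k\ge1$, let $W_k[\sigma,\sigma']$ be the volume of the set of words $w$ of length $k$ that are enabled in $\sigma$ and satisfy $\sigma\cdot w=\sigma'$. Let $B_k[\sigma,\sigma']$ be the volume of the set of blocks among these words. Put $W_0=I$ and $B(z)=\sum_{k\ge1}B_kz^k$.
\end{defi}

Call a word \emph{generic} if its offsets are nonzero and pairwise distinct. Almost all words are generic. For a generic word, validity and all guard evaluations depend on the offsets only through their ordering, and each ordering has measure $1/k!$. Therefore
\begin{equation}\label{eq:count}
m^k\,k!\,B_k[\sigma,\sigma']
\end{equation}
is the number of triples, consisting of a letter sequence, a sequence $d_1,\dots,d_k$ and an ordering, that describe a block leading from $\sigma$ to $\sigma'$. In particular, $B_k$ is a computable rational matrix.

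\begin{lem}\label{lem:renewal}
We have $\sum_nW_nz^n=\sum_{r\ge0}B(z)^r$ as formal power series, and $W_jW_n\le W_{j+n}$ for all $j,n$. Moreover,
\[
V_n=\sum_{\sigma\text{ accepting}}W_n[\sigma_0,\sigma].
\]
\end{lem}

\begin{proof}
Suppose that $k$ is a cut of a valid word. No tied pair then reaches from the first $k$ events to a later one. So $k$ is the first cut if and only if the first $k$ events form a block. Splitting each word at its first cut, if it has one, and applying Corollary~\ref{cor:comp}, we obtain $W_n=\sum_{k=1}^nB_kW_{n-k}$ for $n\ge1$. This is the first claim. By the same corollary, for $j,n\ge1$ the product $W_jW_n$ measures those words counted by $W_{j+n}$ that have a cut at $j$. The last claim holds because every valid word is enabled in $\sigma_0$.
\end{proof}

\subsection{The volume of long blocks}

A block must be covered by tied pairs. A short tied pair is unlikely because the grid is fine, and a long one is unlikely because it squeezes many events into a bounded time span. The next lemma combines the two effects.

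\begin{lem}\label{lem:tail}
Let $R\ge1$ be an integer, let $\Lambda=(M+1)|\Sigma|R$, and let $m\ge4\Lambda(1+\Lambda)3^\Lambda$. Then
\[
\sum_{k\ge1}\|B_k\|R^k\le2\Lambda.
\]
\end{lem}

\begin{proof}
Let $\beta_k$ be the measure of the set of delay vectors in $(0,M)^k$ without cuts. Then $\|B_k\|\le|\Sigma|^k\beta_k$.

Given such a vector, put $j_0=1$. As long as $j_{r-1}<k$, choose a tied pair $(i_r,j_r)$ with $i_r\le j_{r-1}<j_r$ and with $j_r$ as large as possible. Such a pair exists because $j_{r-1}$ is not a cut. The numbers $\ell_r=j_r-j_{r-1}$ are positive and sum to $k-1$. We have $i_1=1$. For $r\ge2$, the maximality of $j_{r-1}$ forces $i_r>j_{r-2}$, so there are at most $\ell_{r-1}$ possibilities for $i_r$. For given $\ell_1,\ell_2,\dots$, the number of sequences $i_1,i_2,\dots$ is thus at most $\prod_r\ell_r$.

Fix all $i_r$ and $j_r$. Since $i_r$ and $j_r$ are tied, $\tau_{j_r}-\tau_{i_r}$ is within $1/m$ of one of $0,1,\dots,M$. Given the delays up to event $j_{r-1}$, the sum of the next $\ell_r$ delays is therefore confined to a set $Y\subseteq[0,M+1]$ of measure at most $2(M+1)/m$. These $\ell_r$ delays hence range over a set of measure at most
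\[
\int_Y\frac{y^{\ell_r-1}}{(\ell_r-1)!}\,dy\ \le\ \frac2m\cdot\frac{(M+1)^{\ell_r}}{(\ell_r-1)!}.
\]
We integrate over these groups of delays from the last to the first, and then over $t_1$. This gives
\[
\beta_k\le M\sum_{\ell_1+\ell_2+\dots=k-1}\ \prod_rg_{\ell_r},\qquad\text{where}\quad g_\ell=\frac2m\cdot\frac{\ell\,(M+1)^\ell}{(\ell-1)!}.
\]
By the choice of $m$,
\[
\sum_{\ell\ge1}g_\ell\,(|\Sigma|R)^\ell=\frac2m\,\Lambda(1+\Lambda)e^\Lambda\le\frac12.
\]
It follows that $\sum_k\beta_k(|\Sigma|R)^k\le M|\Sigma|R\sum_{r\ge0}2^{-r}\le2\Lambda$.
\end{proof}

\begin{thm}\label{thm:mero}
For every timed automaton, $V(z)$ extends to a meromorphic function on $\mathbb C$. Consequently, for every $\theta>0$ there are finitely many $\lambda_1,\dots,\lambda_r\in\mathbb C$ and polynomials $p_1,\dots,p_r$ such that
\[
V_n=\sum_{i=1}^rp_i(n)\lambda_i^n+O(\theta^n).
\]
\end{thm}

\begin{proof}
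Given $R$, choose $m$ as in Lemma~\ref{lem:tail}. Then $B(z)$ is holomorphic for $|z|<R$, and $\det(I-B(0))=1$. So $(I-B(z))^{-1}$ is meromorphic in this disc. By Lemma~\ref{lem:renewal}, $V(z)$ agrees near $0$ with a sum of entries of this matrix. As $R$ is arbitrary, the first claim follows. For the second, subtract from $V$ its principal parts at the finitely many poles with $|z|\le1/\theta$, and apply Cauchy's estimate to the remainder.
\end{proof}

\begin{rem}[Boolean combinations]
The proof uses only that acceptance is a property of the last macrostate. Starting from the initial locations of several automata at once, we see that Theorem~\ref{thm:mero} holds for every Boolean combination of languages of timed automata. This includes complements, which in general are not accepted by any timed automaton~\cite{AD94}.
\end{rem}

\section{Approximating the Entropy}\label{sec:approx}

Fix $R$, $\Lambda$ and $m$ as in Lemma~\ref{lem:tail}. We would like to read off $\rho$ from a truncation of $B(z)$. For this, macrostates that do not contribute to the language must be removed first. A macrostate might be reachable only through a very long block, and we have no means of testing this. Instead we keep a larger set of macrostates, which is computable and leads to the same growth rate.

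\subsection{Useful macrostates}

\begin{defi}[Useful macrostate]
Let $C\subseteq\{0,\dots,N\}$ and let $s$ be a coarse configuration.
\begin{enumerate}[$\bullet$]
\item The pair $(C,s)$ is \emph{reachable} if, for some $n\ge0$, the valid words $w$ of length $n$ with $\emptyset\cdot w=C$ and $s\in s_0\cdot w$ have positive volume.
\item It is \emph{productive} if, for some $n\ge0$, the valid words $w$ of length $n$ that avoid $C$ and for which $s\cdot w$ has an accepting element have positive volume.
\end{enumerate}
A macrostate $(C,S)$ is \emph{useful} if $(C,s)$ is reachable for all $s\in S$ and productive for some $s\in S$. The set of useful macrostates is denoted by $U$.
\end{defi}

\begin{lem}\label{lem:useful}
The set $U$ is computable.
\end{lem}

\begin{proof}
Each of the two conditions asks for a single run on a generic word, and can be checked by a region construction. For a run on a generic prefix $w$ of length $k$, record the following:
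\begin{enumerate}[(i)]
\item its result $(q,\kappa)$;
\item the sets $\emptyset\cdot w$ and $\{\gamma+c_k\mid\gamma\in C\}\cap\{0,\dots,N\}$;
\item the ordering, with equalities, of the numbers $0$, $u_k$ and $u_x$ for $x\in\mX$.
\end{enumerate}
Here $u_x$ is the offset of the last reset of $x$, or $0$ if there is none, and $u_0=0$. There are finitely many records.

Let $(a,d,u)$ be the next event. Its delay is $(d+u-u_k)/m$. The value of clock $x$ is $(\kappa(x)+d+u-u_x)/m$ if $\kappa(x)\le N$, and it exceeds $M$ otherwise. So validity, avoidance of $C$, the truth of the guard and the next record are determined by the current record, by $a$, $d$ and the chosen edge, and by the position of $u$ among the numbers in (iii). Conversely, every position is a nonempty open subinterval of $(0,1)$, and so it contains an offset that has not been used before. Hence the paths of a computable finite graph on the records correspond to the runs on generic words. Both conditions are reachability questions in such a graph.
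\end{proof}

The pair $(\emptyset,s_0)$ is reachable by the empty word. So if $\sigma_0\notin U$, then $V_n=0$ for all $n$, and there is nothing to compute. Assume from now on that $\sigma_0\in U$. Let $B^U_k$ and $B^U(z)$ be the restrictions of $B_k$ and $B(z)$ to the rows and columns in $U$, and write
\[
\sum_{r\ge0}B^U(z)^r=\sum_{n\ge0}W_n^Uz^n.
\]

\begin{lem}\label{lem:radius}
$\displaystyle\rho=\max_{\sigma,\sigma'\in U}\ \limsup_{n\to\infty}W_n^U[\sigma,\sigma']^{1/n}$.
\end{lem}

\begin{proof}
Let $v_n(\sigma)$ be the sum of $W_n[\sigma,\sigma']$ over all accepting $\sigma'$. Thus $V_n=v_n(\sigma_0)$. For $\sigma=(C,S)$, the number $v_n(\sigma)$ is the volume of the union, over $s\in S$, of the sets of words of length $n$ that occur in the definition of productivity of $(C,s)$. In particular, $v_n(C,S)$ is monotone and subadditive in $S$.

\medskip\noindent$(\le)$
By Lemma~\ref{lem:renewal}, $V_n$ is a sum of products of entries of block matrices, taken along paths from $\sigma_0$ to accepting macrostates. If such a product is positive, then every $\sigma$ on the path satisfies $W_j[\sigma_0,\sigma]>0$ and $v_{n-j}(\sigma)>0$ for some $j$. So $\sigma$ is useful. Hence $V_n$ is a sum of entries of $W_n^U$.

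\medskip\noindent$(\ge)$
Lemma~\ref{lem:renewal} also gives
\begin{equation}\label{eq:super}
W_j[\sigma,\sigma']\,v_n(\sigma')\le v_{j+n}(\sigma)
\end{equation}
for all macrostates and all $j,n$. Let $\sigma=(C,S)$ be useful. For each $s\in S$ the pair $(C,s)$ is reachable. So there are a number $j_s$ and a macrostate $\sigma_s=(C,S_s)$ with $s\in S_s$ and $W_{j_s}[\sigma_0,\sigma_s]>0$. By monotonicity, subadditivity and~\eqref{eq:super},
\[
v_n(\sigma)\le\sum_{s\in S}v_n(\sigma_s)\le\sum_{s\in S}\frac{V_{n+j_s}}{W_{j_s}[\sigma_0,\sigma_s]}.
\]
Thus $\limsup_nv_n(\sigma)^{1/n}\le\rho$. If $\sigma'$ is useful too, then $v_j(\sigma')>0$ for some $j$, and~\eqref{eq:super} yields
\[
W_n^U[\sigma,\sigma']\le W_n[\sigma,\sigma']\le v_{n+j}(\sigma)/v_j(\sigma').\qedhere
\]
\end{proof}

\subsection{Truncating the block matrices}

For $K\ge1$, let $B^U_{\le K}(z)=\sum_{k\le K}B_k^Uz^k$. The polynomial $\det(I-B^U_{\le K}(z))$ has computable rational coefficients. Let $\rho_K$ be the reciprocal of its least positive root, and let $\rho_K=0$ if it has no positive root.

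\begin{thm}\label{thm:approx}
Let $D=|U|$ and $\delta_K=8\Lambda\cdot2^{-K/D}$. Then $\rho_K\le\rho$. If $\rho\ge2/R$, then also
\[
\rho_K\ge(1-\delta_K)\,\rho.
\]
\end{thm}

\begin{proof}
For $x\ge0$, put $\varphi_K(x)=\spr(B^U_{\le K}(x))$. This function is continuous and nondecreasing. Since $B^U_{\le K}$ has no constant term, we have $\varphi_K(0)=0$ and
\begin{equation}\label{eq:scale}
\varphi_K(tx)\ge t\,\varphi_K(x)\qquad\text{for }t\ge1.
\end{equation}
As $\varphi_K(x)$ is the largest modulus of an eigenvalue and is itself an eigenvalue, $1/\rho_K$ is the least $x$ with $\varphi_K(x)=1$. If there is no such $x$, then $\rho_K=0$.

If $x\rho<1$, then $\sum_rB^U_{\le K}(x)^r\le\sum_nW_n^Ux^n$ converges by Lemma~\ref{lem:radius}, and so $\varphi_K(x)<1$. This proves $\rho_K\le\rho$.

Now let $\rho\ge2/R$. We may assume that $\delta_K<1$. Put $x=1/\rho\le R/2$, and let
\[
P=B^U(x),\qquad P'=B^U_{\le K}(x),\qquad\lambda=\spr(P).
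\]
We have $\lambda\ge1$. Otherwise, by continuity, $\spr(B^U(x'))<1$ for some $x'\in(x,R]$. Then $\sum_nW_n^U(x')^n$ would converge, contrary to Lemma~\ref{lem:radius}.

By Lemma~\ref{lem:tail}, each of $\lambda$, $\|P\|$ and $\|P'\|$ is at most $2\Lambda$, and $\|P-P'\|\le2\Lambda\,2^{-K}$. The modulus of a determinant is at most the product of the absolute row sums. We have $\det(\lambda I-P)=0$. Replacing the rows of $\lambda I-P$ one at a time by those of $\lambda I-P'$, we obtain
\[
|\det(\lambda I-P')|\le D\cdot2\Lambda\,2^{-K}(4\Lambda)^{D-1}\le\delta_K^{\,D},
\]
where we used $D\le2^D$. The left-hand side is the product of the distances from $\lambda$ to the $D$ eigenvalues of $P'$. So one of them is within $\delta_K$ of $\lambda$, and $\varphi_K(x)\ge1-\delta_K$. By~\eqref{eq:scale}, $\varphi_K(x/(1-\delta_K))\ge1$. Hence $1/\rho_K\le x/(1-\delta_K)$.
\end{proof}

\begin{cor}\label{cor:comput}
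\leavevmode
\begin{enumerate}[(1)]
\item There is an algorithm that, given a timed automaton and $b\in\mathbb N$, computes $\rho$ with error at most $2^{-b}$.
\item There is an algorithm that, given a timed automaton with $H>-\infty$ and $b\in\mathbb N$, computes $H$ with error at most $2^{-b}$. For each fixed automaton, it uses space polynomial in $b$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Let $\varepsilon=2^{-b-1}$ and $R=2/\varepsilon$. Compute $m$ and $U$, and choose $K$ with $\delta_KM|\Sigma|\le\varepsilon$. Then $0\le\rho-\rho_K\le\varepsilon$. For $\rho\ge2/R$ this is Theorem~\ref{thm:approx}, and for $\rho<2/R=\varepsilon$ it follows from $0\le\rho_K\le\rho$. It remains to approximate the algebraic number $\rho_K$ within $\varepsilon$.

(2) Use (1) with increasing precision to find an $R$ with $\rho\ge2/R$. This $R$ does not depend on $b$. For $\delta_K<1$, Theorem~\ref{thm:approx} gives
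\[
H+\log_2(1-\delta_K)\le\log_2\rho_K\le H,
\]
so $K=O(b)$ suffices. The triples counted in~\eqref{eq:count} can be enumerated and checked in space polynomial in $K$. The resulting polynomial has size polynomial in $K$. Its least positive root, and the logarithm of that root, can be approximated in polynomial time.
\end{proof}

\begin{rem}[Entropy $-\infty$]
Replace the letter of each edge by the name of that edge. The new automaton is deterministic, and its volumes lie between $V_n$ and $|E|^nV_n$. So the condition $H=-\infty$ is insensitive to nondeterminism, and the criterion of~\cite{BA11} for deterministic automata with bounded clocks carries over. It is the finite values of $H$ that this relabelling fails to preserve.
\end{rem}

\section{Comparing the Entropy with a Threshold}\label{sec:undec}

By Corollary~\ref{cor:comput}(1), the condition $H>1$ is semi-decidable. We now show that it is not decidable, even for deterministic automata. The difficulty is that equality guards define null sets, so they cannot be used to store or copy a counter. We store counters in the \emph{density} of the clock values instead.

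A \emph{two-counter machine} has finitely many states, among them an initial state and a different halting state. Each non-halting state has either one transition, which increments a counter, or two transitions, of which one tests a counter for zero and the other decrements this counter if it is positive. Both counters start at zero, and we may assume that they are emptied before the machine halts. It is undecidable whether such a machine halts~\cite{Min67}.

\subsection{Registers}\label{sec:reg}

Suppose that the delays are independent and uniform on $(0,1)$. Then the fractional parts of the dates are independent and uniform too. We write $\{\cdot\}$ for the fractional part and ignore events of probability zero.

A \emph{register} is a pair of clocks $(\alpha,\beta)$. If they were last reset at dates $\tau_\alpha\ne\tau_\beta$, the \emph{value} of the register is $x=\{\tau_\beta-\tau_\alpha\}$. An event at date $\tau$ can act on the register in two ways.
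\begin{enumerate}[$\bullet$]
\item A \emph{probe} resets neither clock. In this case put $y=\{\tau-\tau_\alpha\}$.
\item A \emph{move} resets the clock that was reset less recently. In this case let $y$ be the new value. It is $\{\tau-\tau_\alpha\}$ if $\beta$ is reset, and $\{\tau_\beta-\tau\}$ if $\alpha$ is reset.
\end{enumerate}
In all cases, $y$ is uniform on $(0,1)$ and independent of the past, and
\[
y<x\iff\{\tau-\tau_\alpha\}<x\iff\lfloor\tau-\tau_\beta\rfloor=\lfloor\tau-\tau_\alpha\rfloor-\lfloor\tau_\beta-\tau_\alpha\rfloor-1.
\]
The numbers $\tau-\tau_\alpha$ and $\tau-\tau_\beta$ are the current clock values. The integer $\lfloor\tau_\beta-\tau_\alpha\rfloor$ is determined, whenever one of the clocks is reset, by the integer part of the other clock, and it can be kept in the location. So, as long as its clocks stay bounded, a deterministic automaton can observe whether $y<x$.

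The automaton also keeps a \emph{sign} $\xi\in\{-1,0,1\}$ in its location. If the registers have values $\vec x$, we call $f$ the \emph{signed density} if $\mathbb E[\xi\,g(\vec x)]=\int fg$ for all bounded measurable $g$. There are five \emph{primitive operations}. Each takes one event, multiplies $\xi$ by a factor that depends on the comparison of $y$ with $x$, and changes $f$ in the variable of one register:
\[
\begin{array}{c|c|c|c|l}
\text{name}&\text{kind}&\text{factor if }y<x&\text{factor if }y>x&\text{new signed density}\\\hline
\op I&\text{probe}&1&1&f(x)\\
\op X&\text{probe}&1&0&x\,f(x)\\
\op Y&\text{probe}&-1&1&(1-2x)\,f(x)\\
\op J&\text{move}&0&1&\int_0^xf(t)\,dt\\
\op T&\text{move}&1&1&\int_0^1f(t)\,dt
\end{array}
\]
The last column follows by integrating over $y$ for a probe, and over the old value for a move. We use the same names for the corresponding linear operators.

\subsection{Counters}

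For $i\ge0$ and $0\le n\le p$, define the polynomials
\[
\mu_i(x)=\frac{x^i}{i!},\qquad\Phi_{p,n}(x)=\frac1{p!}\,\frac{d^n}{dx^n}\big(x(1-x)\big)^p.
\]
A counter occupies three registers. Its value $n$ is represented by any positive multiple of any of the functions
\[
\Psi_{p,i,n}=\Phi_{p,n}\otimes\mu_{i+n}\otimes\mu_i.
\]
The first factor provides the zero test. The other two make it possible to multiply by $n$, which is needed to update the first factor. Let
\[
\op G=\op X\otimes\op J-\op J\otimes\op X,\qquad\op E=\op Y\otimes\op J\otimes\op J-2\,\op J\otimes\op G,
\]
and define
\begin{align*}
\op{Inc}&=(\op I\otimes\op J\otimes\op I)\,\op E,&\op{Dec}&=(\op I\otimes\op I\otimes\op J)(\op J\otimes\op G),\\
\op{Keep}&=(\op J\otimes\op J\otimes\op J)\,\op E,&\op{Zero}&=\op T\otimes\op I\otimes\op I.
\end{align*}

\begin{lem}\label{lem:counter}
For all $i\ge0$ and $0\le n\le p$,
\[
\op{Inc}\,\Psi_{p,i,n}=\Psi_{p+1,i+1,n+1},\qquad\op{Keep}\,\Psi_{p,i,n}=\Psi_{p+1,i+2,n}.
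\]
If $n>0$, then $\op{Dec}\,\Psi_{p,i,n}=n\,\Psi_{p,i+2,n-1}$ and $\op{Zero}\,\Psi_{p,i,n}=0$. Furthermore, $\op{Dec}\,\Psi_{p,i,0}=0$, and $\op{Zero}\,\Psi_{p,i,0}$ is a positive multiple of $\Psi_{0,i,0}$.
\end{lem}

\begin{proof}
From $\op J\mu_i=\mu_{i+1}$ and $\op X\mu_i=(i+1)\mu_{i+1}$ we get
\[
\op G(\mu_{i+n}\otimes\mu_i)=n\,\mu_{i+n+1}\otimes\mu_{i+1}.
\]
For $1\le n\le p$, the polynomial $\Phi_{p,n-1}$ vanishes at $0$ and at $1$. Hence $\op J\Phi_{p,n}=\Phi_{p,n-1}$ and $\op T\Phi_{p,n}=0$. On the other hand, $\op T\Phi_{p,0}$ is a positive constant, and $\Phi_{0,0}=1$. This proves the claims about $\op{Dec}$ and $\op{Zero}$.

Differentiating the identity $\Phi_{p+1,1}=(1-2x)\Phi_{p,0}$ a further $n$ times gives
\[
\Phi_{p+1,n+1}=(\op Y-2n\op J)\,\Phi_{p,n}.
\]
Therefore $\op E\,\Psi_{p,i,n}=\Phi_{p+1,n+1}\otimes\mu_{i+n+1}\otimes\mu_{i+1}$. The claims about $\op{Inc}$ and $\op{Keep}$ follow.
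\end{proof}

\subsection{The reduction}

\begin{thm}\label{thm:undec}
From a two-counter machine one can compute a deterministic timed automaton with $13$ bounded clocks, open guards and only accepting locations, such that:
\begin{enumerate}[(1)]
\item if the machine does not halt, then $V_n=2^n$ for all $n$, and so $H=1$;
\item if the machine halts, then $H>1$.
\end{enumerate}
\end{thm}

\begin{proof}
We describe the automaton, compute its signed densities, and then compute its volumes.

\medskip\noindent\textbf{The automaton.}
Twelve clocks form six registers, three for each counter. The thirteenth clock is reset at every event and restricts all delays to $(0,1)$.

For a transition $e$ of the machine, let $\op O_e$ be the operator that applies $\op{Inc}$, $\op{Dec}$ or $\op{Zero}$ to the counter concerned, as appropriate, and then applies $\op{Keep}$ to both counters. Expand $\op O_e$ into a sum of \emph{terms}, each of which is a sequence of primitive operations with coefficient $1$ or $-1$. A coefficient $2$ is expressed by repeating a term. Pad all terms with $\op I$ to a common length $\ell$. Because of $\op{Keep}$, every term moves every register at least once. Choose $\nu$ such that the transitions leaving any one state have fewer than $2^\nu$ terms in total. For each state, assign distinct codes in $\{0,1\}^\nu$ to these terms.

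The alphabet is $\{0,1,2\}$. The automaton performs a sequence of \emph{trials}, during which it allows exactly the letters $0$ and $1$. A trial starts in the initial state of the machine, with $\xi=1$. Its first twelve events reset the twelve register clocks, one after the other. Then it proceeds in \emph{rounds}, as follows.
\begin{enumerate}[(a)]
\item The next $\nu$ letters are read as a code. If the code is not assigned to a term of the current state, the trial ends with \emph{outcome} $0$.
\item Otherwise, the code selects a term of some transition $e$. The sign $\xi$ is multiplied by the coefficient of this term. The next $\ell$ events execute its operations, whatever their letters are.
\item The state becomes the target of $e$. If this is the halting state, the trial ends with outcome $\xi$.
\end{enumerate}
A trial with outcome $o\in\{-1,0,1\}$ is followed by one \emph{closing event}. For this event, exactly the first $2+o$ letters of the alphabet are allowed. It resets all clocks, and a new trial begins.

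Each register clock is reset in any two consecutive complete rounds, so all clocks are bounded by a computable constant. We let every guard prescribe an open unit interval for every clock. This excludes only a null set of words, and it provides the observations required in Section~\ref{sec:reg}. The automaton is deterministic. All its locations are declared accepting.

\medskip\noindent\textbf{Signed densities.}
Run one trial with independent uniform letters from $\{0,1\}$ and independent uniform delays. In every state some code is unassigned, so the trial ends almost surely. Let $f_{r,q}$ be the signed density after $r$ rounds, restricted to the event that these rounds are completed and lead to state $q$.

After the first twelve events, the six register values are independent and uniform. So $f_{0,q}=1=\Psi_{0,0,0}\otimes\Psi_{0,0,0}$ for the initial state $q$, and $f_{0,q}=0$ for all others. Each term is selected with probability $2^{-\nu}$, independently of the past. Hence
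\[
f_{r+1,q'}=2^{-\nu}\sum_{e:\,q\to q'}\op O_e\,f_{r,q},
\]
where the sum ranges over all transitions into $q'$. Lemma~\ref{lem:counter} and induction on $r$ now give the following. If the machine is in state $q$ with counter values $n_1,n_2$ after $r$ steps, then $f_{r,q}$ is a positive multiple of some $\Psi_{p,i,n_1}\otimes\Psi_{p',i',n_2}$. In all other cases $f_{r,q}=0$.

Let $\pi_k$ be the probability that the trial has exactly $k$ events, and let
\[
\Delta_k=\mathbb E\big[\,o\cdot\mathbf 1\{\text{the trial has exactly }k\text{ events}\}\,\big].
\]
If $k=12+r(\nu+\ell)$, then $\Delta_k$ is the integral of $f_{r,q}$ for the halting state $q$. Otherwise $\Delta_k=0$. The functions $\Psi_{p,i,0}$ are positive on the open cube. So all $\Delta_k$ vanish if the machine does not halt. If it halts, one of them is positive and the others vanish.

\medskip\noindent\textbf{Volumes.}
The volume of a set of trials with $k$ events is $2^k$ times its probability. The generating function of one trial together with its closing event is therefore
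\[
F(z)=\sum_k(2\pi_k+\Delta_k)\,2^kz^{k+1}.
\]
It has nonnegative coefficients. Let $A_j$ be the volume of the accepted words of length $j$ that are empty or end with a closing event. Then $\sum_jA_jz^j=\sum_{r\ge0}F(z)^r$.

An accepted word can be extended by a set of events of volume $2$, unless it has just finished a trial, in which case this volume is $2+o$. Thus
\[
V_{n+1}=2V_n+\sum_{j\le n}A_j\,2^{n-j}\Delta_{n-j},\qquad V_0=1.
\]
If the machine does not halt, this gives $V_n=2^n$.

If it halts, then $F(1/2)=1+\frac12\sum_k\Delta_k>1$. By monotone convergence, $F(x)>1$ for some $x\in(0,1/2)$. So $\sum_jA_jx^j$ diverges. Since $V_j\ge A_j$, we conclude that $\rho\ge1/x>2$.
\end{proof}

\begin{cor}
For deterministic timed automata with $13$ clocks, the problem whether $H>1$ is $\Sigma^0_1$-complete. It is undecidable whether two such automata have the same entropy, and whether they have the same sequence of volumes.
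\end{cor}

\begin{proof}
The first claim follows from Theorem~\ref{thm:undec} and Corollary~\ref{cor:comput}(1). For the other two, compare with an automaton that accepts all words over two letters with delays in $(0,1)$. Its volumes are $2^n$.
\end{proof}

\section{Conclusion}\label{sec:concl}

We have shown that the entropy of every timed automaton can be computed to any precision, and that it cannot be compared exactly with a threshold. The positive result rests on a renewal equation with finitely many states, which holds although timed automata cannot be determinized. The same equation shows that volume generating functions are meromorphic. The negative result holds already for deterministic automata with a fixed number of clocks.

Three problems remain. First, our bound on the number of macrostates is very large, and we have not determined the complexity of approximation when the automaton is part of the input. Second, we do not know the least number of clocks for which exact comparison is undecidable. Third, the method does not cover silent transitions. A silent reset can preserve the fractional part of an old date forever, so that the automaton can compare dates across a cut.

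\end{document}
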